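\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\title{The Schr\"odinger Equation with Potentials in Measurable Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which motions of a potential in $\R^d$, $d\ge3$, allow both the endpoint Strichartz estimate and the survival of all bound states. For a potential with one local derivative, they are the motions that, outside a set of times of finite measure, differ by an $L^2$ function from a motion with square-integrable acceleration. The path may be discontinuous and its velocity unbounded.

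For general potentials in the critical space $L^{d/2}$, we prove the estimate on a class of paths strictly larger than the $\dot H^{1/2}\cap C$ class of Beceanu and Soffer. The estimate, together with asymptotic completeness, holds for any finite number of potentials that move apart.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $d\ge3$. We study the equation
\begin{equation}\label{eq}
i\partial_tZ=H(t)Z+F,\qquad H(t)=-\Delta+\sum_{j=1}^JV_j^{g_j(t)},
\end{equation}
on $[0,\infty)\times\R^d$. A parameter $g=(\gamma,v,\beta)\in\R^d\times\R^d\times\R$ consists of a position, a boost and a scale. It acts on potentials and on states by
\[
V^g(x)=e^{2\beta}V\big(e^\beta(x-\gamma)\big),\qquad
S_gf(x)=e^{iv\cdot(x-\gamma)}e^{d\beta/2}f\big(e^\beta(x-\gamma)\big).
\]
The boost does not enter the equation. It specifies the frame in which bound states are defined.

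Beceanu and Soffer \cite{BS1} proved endpoint Strichartz estimates for one potential $V\in L^{3/2}\cap L^2(\R^3)$ with bound states. Their paths have the form $\gamma=D+2\int_0^tv$, where $D$, $v$, $\beta$ are bounded, have half a derivative in $L^2$ or bounded variation, and oscillate little at infinity. Brownian motion just misses $\dot H^{1/2}$ locally and ionizes every state, so they proposed $\dot H^{1/2}\cap C$ as a borderline class. They left the case $J>1$ for later work.

We show that the borderline lies much further out, and we locate it.

\begin{definition}\label{defpath}
A \emph{path} is a measurable map $g=(\gamma,v,\beta):[0,\infty)\to\R^{2d+1}$ with $\beta$ bounded. A \emph{guiding path} is a path $\bar g=(y,\dot y/2,b)$ with $y$, $\dot y$, $b$ locally absolutely continuous and
\[
\ddot y\in L^2(0,\infty),\qquad \dot b\in L^2(0,\infty).
\]
A path $g$ belongs to $\Gamma_0$ if $g=\bar g+r$ outside a set of finite measure, for some guiding path $\bar g$ and some $r\in L^2(\R)$. It belongs to $\Gamma_{1/2}\subset\Gamma_0$ if one can take $r\in H^{1/2}(\R)+(BV\cap L^2)(\R)$.
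\end{definition}

The class $\Gamma_{1/2}$ contains the paths of \cite{BS1} and suffices for potentials in $L^{d/2}$. The class $\Gamma_0$ suffices for potentials with one local derivative. For a single potential it is also necessary, if the Strichartz estimate is to hold and the bound states are to survive.

Section~\ref{sec2} contains the notation and the estimates for a potential at rest. In Section~\ref{sec3} we first prove Strichartz estimates for an equation in which the bound states are damped. This uses only that the paths straighten out and separate, at no particular rate. We then construct approximate bound states whose error lies in the dual Strichartz space. For a rough potential, each frequency $2^k$ of a bound state is moved along its own regularization of the path. The path itself is never differentiated, and the modulation equations have locally integrable coefficients. For the converse, we recover a guiding path from the solutions that stay bound.

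\subsection{Main result}
Put $q=\frac{2d}{d-2}$ and $q'=\frac{2d}{d+2}$. Our hypotheses are as follows.
\begin{enumerate}
\item[(H1)] Each $V_j$ is real and belongs to $L^{d/2}$. Zero is neither an eigenvalue nor a resonance of $H_j=-\Delta+V_j$, that is, $H_jf=0$ has no nonzero solution in the Lorentz space $L^{q,2}$.
\item[(H2)] For each $j$, either $g_j\in\Gamma_{1/2}$, or $g_j\in\Gamma_0$ and
\begin{equation}\label{reg}
\nabla V_j\in L^p+L^\infty\quad\text{for some }p>q'.
\end{equation}
\item[(H3)] For $j\ne l$ and every $\eps>0$, $\mu(\eps|\gamma_j-\gamma_l|)\in L^2(0,\infty)$, where
\[
\mu(R)=e^{-R}+\max_j\sup_{|z|\ge R}\|V_j\|_{L^{d/2}(|x-z|<1)}.
\]
\end{enumerate}
Condition \eqref{reg} allows Coulomb singularities. Hypothesis (H3) is empty when $J=1$. For potentials that are $O(|x|^{-2-\eps})$ at infinity, it holds if $|\gamma_j-\gamma_l|\gtrsim t^{1/4}$ for large $t$. For exponentially decaying potentials, it holds if $|\gamma_j-\gamma_l|/\log t\to\infty$.

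Each $H_j$ has finitely many negative eigenvalues, by the Cwikel--Lieb--Rozenblum bound. Choose an orthonormal basis of bound states for each $j$, and list them all as $\phi_1,\dots,\phi_N$, with $\phi_n$ belonging to $H_{j(n)}$. Set
\[
\psi_n(t)=S_{g_{j(n)}(t)}\phi_n,\quad
P_p(t)=\sum_{n=1}^N\la\cdot,\psi_n(t)\ra\psi_n(t),\quad P_c(t)=I-P_p(t).
\]
When $J=1$, these are the spectral projections in the moving frame.

\begin{theorem}[Strichartz estimates]\label{main}
Assume \textup{(H1)--(H3)}. There is a measurable family $B(t)$ of unitary $N\times N$ matrices such that every solution of \eqref{eq} satisfies, with $\zeta=(\la Z,\psi_n\ra)_{n=1}^N$,
\begin{equation}\label{str}
\begin{aligned}
&\|Z\|_{L^\infty_tL^2_x}+\|P_c(t)Z\|_{L^2_tL^{q,2}_x}+\|B^{-1}\zeta\|_{BV+L^2}\\
&\qquad\les\|Z(0)\|_2+\|F\|_{L^1_tL^2_x+L^2_tL^{q',2}_x}+\sum_{n=1}^N\|\la F,\psi_n\ra\|_{L^1_t}.
\end{aligned}
\end{equation}
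The constant depends only on the potentials and the paths.
\end{theorem}

Already for $d=3$ and $J=1$, the first alternative in (H2) extends the Strichartz estimate of \cite[Proposition 1.1]{BS1}; see Lemma~\ref{contain}. It removes the assumption $V\in L^2$, the continuity of the parameters, the boundedness of $D$ and $v$, and all smallness conditions on jumps and oscillations. For example, it allows $\gamma=(1+t)^\theta e_1$ and $v=\dot\gamma/2$ for every $\theta<3/2$. Under the second alternative, any $L^2$ function may be added to this $\gamma$.

We do not generalize the two assertions of \cite{BS1} that involve half derivatives in time, namely the $\dot H^{1/2}_t$ bounds on the solution and the admission of distributional sources along the bound states. Here $\psi_n(t)$ is only measurable, and the space $BV+L^2$ takes the place of $BV+(\dot H^{1/2}\cap C)$.

\subsection{Incomplete ionization and optimality}
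Let $U(t)f$ be the solution of \eqref{eq} with $F=0$ and $Z(0)=f$.

\begin{corollary}[Asymptotic completeness]\label{ac}
Assume \textup{(H1)--(H3)}. There are a unitary map $\Omega:L^2\to L^2\oplus\C^N$, $\Omega f=(f_+,c_+)$, and a set $A$ of finite measure such that, for every $f\in L^2$,
\[
\lim_{t\to\infty,\ t\notin A}\Big\|U(t)f-e^{it\Delta}f_+-\sum_{n=1}^N(B(t)c_+)_n\psi_n(t)\Big\|_2=0.
\]
If the guiding paths in \textup{(H2)} satisfy $g_j(t)-\bar g_j(t)\to0$, one can take $A=\emptyset$.
\end{corollary}

Thus the completely ionized states form a subspace of codimension exactly $N$, however large the paths are.

Now let $J=1$ and $N\ge1$. We say that \emph{the bound states survive} if there are an $N$-dimensional subspace $\mc B\subset L^2$, a constant $c>0$ and a set $A$ of finite measure such that
\begin{equation}\label{survive}
\|P_p(t)U(t)f\|_2\ge c\|f\|_2\qquad(f\in\mc B,\ t\notin A).
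\end{equation}
For $N=1$ this says that some solution keeps a fixed part of its mass in the bound state.

\begin{theorem}[The optimal class of paths]\label{iff}
Let $J=1$. Let $V$ satisfy \textup{(H1)} and \eqref{reg} and have at least one bound state. For any path $g$, the following are equivalent:
\begin{enumerate}
\item[(i)] $g\in\Gamma_0$;
\item[(ii)] $\|P_c(t)U(t)f\|_{L^2_tL^q_x}\les\|f\|_2$ for all $f$, and the bound states survive.
\end{enumerate}
The implication \textup{(ii)}$\Rightarrow$\textup{(i)} holds for every real $V\in L^{d/2}$ with a negative eigenvalue.
\end{theorem}

A second difference of $y$ is bounded by a local integral of $|\ddot y|$. Hence every path in $\Gamma_0$ satisfies
\begin{equation}\label{second}
\int_0^\infty\min\big(1,|\gamma(t+2)-2\gamma(t+1)+\gamma(t)|^2\big)\,dt<\infty.
\end{equation}
So the exponent $3/2$ in the example above is sharp for (ii). Likewise, (ii) holds with $v=\beta=0$ for every measurable $\gamma=O(t^{-1/2-\eps})$, and it fails for $\gamma=(1+t)^{-1/2}\sin t\,e_1$, whatever $v$ and $\beta$ are.

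Theorem~\ref{iff} concerns the two properties in (ii) together, and makes no claim about either one alone. For potentials that satisfy only (H1), the paths with property (ii) form a class between $\Gamma_{1/2}$ and $\Gamma_0$, which we do not identify.

\subsection{History of the problem}
The free endpoint estimate is due to Keel and Tao \cite{KT}. Rodnianski and Schlag \cite{RS} derived Strichartz estimates with a potential from Kato smoothing. Scaling-critical potentials were treated by Goldberg \cite{Gol}, Beceanu \cite{Bec1} and Mizutani \cite{Miz}.

For one moving potential, Beceanu \cite{Bec1} proved Strichartz estimates assuming control of the bound state component. That control was obtained in \cite{BS1}, which is the work closest to ours. Potentials whose time derivative need not be integrable are also studied in \cite{Bec2}. For ionization by random motion, see Pillet \cite{Pil}, Cheremshantsev \cite{Cher} and Beceanu and Soffer \cite{BS2}.

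The case $J>1$ is the charge transfer model. Its scattering theory was developed by Yajima \cite{Yaj}, Graf \cite{Gra} and W\"uller \cite{Wul}, among others, and decay estimates were proved by Rodnianski, Schlag and Soffer \cite{RSS}. Deng, Soffer and Yao \cite{DSY} proved endpoint Strichartz estimates for smooth, exponentially localized potentials moving on straight lines with distinct velocities. They project on the scattering states instead of using $P_c(t)$. For wave and Klein--Gordon equations, Chen \cite{Chen} and Chen and Jendrej \cite{CJ} allow perturbations of straight lines.

Several of our tools are borrowed. Damping the bound states, factoring the damped potential and comparing with a stationary problem come from \cite{Bec1,BS1}. The passage from long intervals to the half-line is modeled on the partition of unity argument used to prove Wiener's lemma, as in \cite{Sjo}. Regularizing a coefficient according to the frequency on which it acts is the basic device of paradifferential calculus. The matrices $B(t)$ are a form of Kato's adiabatic transport \cite{Kat}.

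\subsection{An application}
Suppose that a potential is driven by noise of variable strength:
\[
\gamma(t)=\int_0^t\sigma(s)\,d\mathsf W_s,\qquad\beta=0.
\]
Here $\mathsf W$ is Brownian motion in $\R^d$ and $\sigma$ is real, bounded, measurable and deterministic. The path can be locally as rough as Brownian motion at all times. What matters is its total quadratic variation.

\begin{corollary}\label{noise}
Let $V$ satisfy \textup{(H1)} and \eqref{reg} and have a bound state. If $\sigma\in L^2$, then almost surely the conclusions of Theorem~\ref{main} and Corollary~\ref{ac} hold with $v=0$. If $\sigma\notin L^2$, then almost surely property \textup{(ii)} of Theorem~\ref{iff} fails for every $v$.
\end{corollary}

\section{Notations and basic estimates}\label{sec2}

\subsection{Notations}
The product $\la\cdot,\cdot\ra$ is linear in its first entry. Constants may depend on the potentials and the paths, and in particular on the bounds for the scales. Let
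\[
X=L^\infty_tL^2_x\cap L^2_tL^{q,2}_x,\quad X'=L^1_tL^2_x+L^2_tL^{q',2}_x,\quad Y=L^{q'}\cap L^{q,2}.
\]
We write $X(I)$ and $X'(I)$ when time is restricted to an interval $I$. Recall that
\[
L^{q,2}\subset L^q,\quad L^{q'}\subset L^{q',2},\quad W^{2,q'}\subset H^1\cap L^{q'}\subset Y\subset L^2.
\]
A \emph{solution} is always continuous in $L^2$ and belongs to $X(I)$ for compact $I$. We also set
\[
\|f\|_{m,p}=\sum_{|\alpha|\le m}\|\la x\ra\partial^\alpha f\|_p,\qquad\Lambda=x\cdot\nabla+\frac d2.
\]

For $g=(\gamma,v,\beta)$ and $h=(\gamma_h,v_h,\beta_h)$, let
\[
g\cdot h=(\gamma+e^{-\beta}\gamma_h,\ v+e^\beta v_h,\ \beta+\beta_h).
\]
Then $S_gS_h$ is a unimodular multiple of $S_{g\cdot h}$. For bounded $\beta$, we have $|g\cdot h-g|\sim|h|$, and $S_g^{\pm1}$ are uniformly bounded on each Lorentz space. For an operator $W$ put $W^g=e^{2\beta}S_gWS_g^{-1}$. This agrees with the definition of $V^g$, preserves the norm from $L^q$ to $L^{q'}$, and satisfies $W^{g\cdot h}=(W^h)^g$.

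Direct computation gives
\begin{gather}
\nabla_\gamma S_g=-S_g(iv+e^\beta\nabla),\quad\nabla_vS_g=S_g\,ie^{-\beta}x,\quad\partial_\beta S_g=S_g\Lambda,\label{der}\\
(-\Delta+V^g)S_g=S_g\big(e^{2\beta}(-\Delta+V)-2ie^\beta v\cdot\nabla+|v|^2\big).\label{conj}
\end{gather}
In particular, for $g$ in a bounded set,
\begin{equation}\label{lip}
\|S_gf\|_{m,p}\les\|f\|_{m,p},\qquad\|\nabla_gS_gf\|_{W^{m,p}}\les\|f\|_{m+1,p}.
\end{equation}
The \emph{frame} of a guiding path $\bar g=(y,\dot y/2,b)$ is $\mc R(t)=\exp(\frac i4\int_0^t|\dot y|^2)S_{\bar g(t)}$. By \eqref{der} and \eqref{conj},
\begin{equation}\label{frame}
\mc R^{-1}(i\partial_t+\Delta-W^{\bar g\cdot h})\mc R
=i\partial_t+e^{2b}(\Delta-W^h)-\tfrac12e^{-b}\,\ddot y\cdot x+i\dot b\Lambda.
\end{equation}
A \emph{uniform motion} is a guiding path with $\ddot y=0$ and $\dot b=0$.

\subsection{Basic estimates}
We begin by comparing our paths with those of \cite{BS1}, whose sign convention for \eqref{eq} differs from ours by complex conjugation. Fix an even function $0\le\eta\in C_c^\infty(\R)$ of integral one, and let $\eta_\eps=\eps^{-1}\eta(\cdot/\eps)$.

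\begin{lemma}\label{contain}
Let $D,v,\beta\in\dot H^{1/2}+BV$, with $\beta$ bounded, and let $\gamma=D+2\int_0^tv$. Then $(\gamma,v,\beta)\in\Gamma_{1/2}$.
\end{lemma}

\begin{proof}
For $f\in\dot H^{1/2}+BV$, all derivatives of $f^\flat=\eta*f$ are in $L^2$, and $f^\sharp=f-f^\flat\in H^{1/2}+(BV\cap L^2)$. Since $\dot v\in H^{-1}$ and $|1-\hat\eta(\tau)|/\tau^2\les\la\tau\ra^{-2}$, we have $v^\sharp=\dot u$ for some $u\in H^1$. Take $b=\beta^\flat$ and $y=D^\flat+2\int_0^tv^\flat-2u(0)$. This is a guiding path, and
\[
(\gamma-y,\ v-\dot y/2,\ \beta-b)=(D^\sharp+2u,\ v^\sharp-\dot D^\flat/2,\ \beta^\sharp).\qedhere
\]
\end{proof}

In \cite{BS1} the hypothesis is placed on $e^\beta\dot v$ and $e^{-\beta}\dot D$, which are taken in $\dot H^{-1/2}$, with $\beta\in\dot H^{1/2}\cap C$. Lemma~\ref{contain} covers this too. Indeed, $\|e^{\pm\beta}f\|_{\dot H^{1/2}}\les\|f\|_{\dot H^{1/2}}+\|f\|_\infty$. By duality, each of $\dot v$ and $\dot D$ is then the sum of an element of $\dot H^{-1/2}$ and a finite measure.

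Part (a) of the next lemma is of a known type \cite{BK}, and we prove it by the series argument used in \cite{BS1}.

\begin{lemma}\label{eig}
Let $V\in L^{d/2}$, $\phi\in H^1$ and $(-\Delta+V)\phi=E\phi$ with $E<0$.
\begin{enumerate}
\item[(a)] For some $\kappa>0$, $e^{\kappa|x|}\phi\in L^p$ for $1\le p<\infty$ and $e^{\kappa|x|}\nabla\phi\in L^p$ for $1\le p<d$. Also $\phi\in W^{2,q'}$.
\item[(b)] The Littlewood--Paley decomposition $\phi=\sum_{k\ge0}\phi^k$ satisfies
\[
\|\phi^k\|_{m,q'}\les2^{(m-2)k}c_k\quad(m\le3),\qquad(c_k)\in\ell^2,\qquad\sum_k\|\phi^k\|_{1,2}<\infty.
\]
\item[(c)] If $V$ satisfies \eqref{reg}, then $\|\phi\|_{3,q'}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R_E=(-\Delta-E)^{-1}$, $0<\kappa<\sqrt{-E}$ and $L^p_\kappa=e^{-\kappa|x|}L^p$. After multiplication by $e^{\kappa|x|}$, the kernels of $R_E$ and $\nabla R_E$ are $O(|x|^{2-d}e^{-c|x|})$ and $O(|x|^{1-d}e^{-c|x|})$.

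Suppose that $\phi\in L^{p_0}$ with $p_0\ge q$, which is true for $p_0=q$. Let $p_0\le p<\infty$ and $1/p_0-1/p<2/d$. Split $V=V'+V''$, with $V'$ bounded and compactly supported. By the Hardy--Littlewood--Sobolev inequality, we can take $\|V''\|_{d/2}$ so small that $R_EV''$ has norm at most $1/2$ on both $L^q$ and $L^p_\kappa$. Then
\[
\phi=-\sum_{n\ge0}(-R_EV'')^nR_EV'\phi.
\]
Young's inequality gives $R_EV'\phi\in L^p_\kappa$, so $\phi\in L^p_\kappa$. Iterating, and then decreasing $\kappa$, we reach all $p\in[1,\infty)$. Hence $V\phi\in L^p_\kappa$ for $1\le p<d/2$, and $\nabla\phi=-\nabla R_EV\phi\in L^p_\kappa$ for $1\le p<d$. Since $q'<d/2$, also $\phi\in W^{2,q'}$.

(b) Let $f=(1-\Delta)\phi=(1+E-V)\phi$ and fix $q'<p<\min(2,d/2)$. Then $\la x\ra f\in L^{q'}\cap L^p$. We have $\partial^\alpha\phi^k=2^{(|\alpha|-2)k}m_k(-i\nabla)f$, where the symbols $m_k(2^k\cdot)$ form a bounded set in $C_c^\infty$. The commutator of $x$ with $m_k(-i\nabla)$ has symbol $i\nabla m_k$, which is smaller by a factor $2^{-k}$. This proves the first bound, with
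\[
c_k=2^{-k}+\sum_{|k'-k|\le2}\big(\|f^{k'}\|_{q'}+\|(xf)^{k'}\|_{q'}\big).
\]
This sequence is in $\ell^2$ because $L^{q'}\subset B^0_{q',2}$ for $1<q'\le2$. In the same way, Bernstein's inequality gives $\|\phi^k\|_{1,2}\les2^{k(d/p-d/2-1)}$. The exponent is negative because $p>q'$.

(c) By \eqref{reg} and Sobolev's inequality, $V$ is bounded in $L^{p_1}$ on unit balls, uniformly, for some $p_1>2$. Since $1/2+1/d=1/q'$, part (a) shows that $\la x\ra(V\nabla\phi+\phi\nabla V)\in L^{q'}$. Thus $\|f\|_{1,q'}<\infty$. The claim follows from Mikhlin's theorem, after commuting $x$ with $(1-\Delta)^{-1}$.
\end{proof}

On an interval $I=[t_0,t_1]$, let
\[
GF(t)=-i\int_{t_0}^te^{i(t-s)\Delta}F(s)\,ds,\qquad\text{so that}\quad(i\partial_t+\Delta)GF=F.
\]
We use two published estimates. The first is that of Keel and Tao \cite{KT}, in its Lorentz space form:
\begin{equation}\label{KT}
\|e^{i(t-t_0)\Delta}f+GF\|_{X(I)}\les\|f\|_2+\|F\|_{X'(I)}.
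\end{equation}
For the second, let $H=-\Delta+V$ satisfy (H1), and let $P$ be the projection on its negative spectrum. By \cite[Lemma 1.3, Corollary 1.5, Theorem 1.12]{Miz}, $1-P$ is the projection on the absolutely continuous subspace, and
\begin{equation}\label{Miz}
\|(1-P)u\|_{L^2_tL^q_x}\les\|F\|_{L^2_tL^{q'}_x}\quad\text{if}\quad i\partial_tu=Hu+F,\ u(t_0)=0.
\end{equation}

\begin{lemma}\label{pert}
Let $V\in L^{d/2}$ be real, and let $W=V$ or $W=V-iP$. Let $g$ and $\ell$ be paths whose scales obey a fixed bound. For each $\eps>0$ there is $\delta>0$, independent of $I$, $g$ and $\ell$, such that:
\begin{enumerate}
\item[(a)] if $|A|\le\delta$, then $\|1_A(t)W^gw\|_{X'(I)}\le\eps\|w\|_{X(I)}$;
\item[(b)] if $|\{t\in I:|g-\ell|>\delta\}|\le\delta$, then $\|(W^g-W^\ell)w\|_{X'(I)}\le\eps\|w\|_{X(I)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $W$ as the sum of a bounded operator on $L^2$ and an operator with small norm from $L^q$ to $L^{q'}$. Estimate the first term in $L^1_tL^2_x$ and the second in $L^2_tL^{q'}_x$.

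(b) If $g=\ell\cdot h$, then $\|W^g-W^\ell\|_{L^q\to L^{q'}}=\|W^h-W\|_{L^q\to L^{q'}}$. This tends to zero with $h$, because $V^h\to V$ in $L^{d/2}$ and $S_h\phi\to\phi$ in $L^{q'}$ for each bound state $\phi$. Use this where $|g-\ell|\le\delta$, and use (a) elsewhere.
\end{proof}

By \eqref{KT} and part (a), the Duhamel map of \eqref{eq} is a contraction on short intervals. So for arbitrary paths and $F\in X'$, the equation has a unique solution, forward and backward in time, and
\begin{equation}\label{local}
\|Z\|_{X([0,T])}\les_T\|Z(0)\|_2+\|F\|_{X'}.
\end{equation}
If $Z$ and $\tilde Z$ solve \eqref{eq} with sources $F$ and $\tilde F$, then mollifying in $x$ shows that $\la Z,\tilde Z\ra$ is locally absolutely continuous and
\begin{equation}\label{pair}
i\partial_t\la Z,\tilde Z\ra=\la F,\tilde Z\ra-\la Z,\tilde F\ra.
\end{equation}
In particular, $U(t)$ is unitary.

\begin{lemma}\label{stat}
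Let $V$ satisfy \textup{(H1)}, let $W=V-iP$, and let $\ell$ be a uniform motion. Then solutions of $(i\partial_t+\Delta-W^\ell)w=F$ on $I=[t_0,t_1]$ satisfy
\[
\|w\|_{X(I)}\les\|w(t_0)\|_2+\|F\|_{X'(I)}.
\]
The constant depends only on $V$ and on a bound for the scale of $\ell$.
\end{lemma}

\begin{proof}
By \eqref{frame} and a rescaling of time, we may take $\ell=0$. Let $z=e^{i(t-t_0)\Delta}w(t_0)+GF$. Then $u=w-z$ solves $i\partial_tu=(H-iP)u+Wz$ with zero data, and $\|Wz\|_{L^2_tL^{q'}_x}\les\|z\|_X$. The component $(1-P)u$ is controlled by \eqref{Miz}. For a bound state $\phi$ of energy $E$, the function $a=\la u,\phi\ra$ solves
\[
\dot a=-(1+iE)a-i\la Wz,\phi\ra,
\]
so $\|a\|_{L^2}\les\|z\|_X$. Thus $\|w\|_{L^2_tL^q_x}\les\|z\|_X$. Now apply \eqref{KT} to $w=z+GWw$.
\end{proof}

\section{Proof of the main statements}\label{sec3}

Let $P_j$ be the projection on the negative spectrum of $H_j$. The damped potentials and the damped operator are
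\[
W_j=V_j-iP_j,\qquad W(t)=\sum_jW_j^{g_j(t)},\qquad\mc D=i\partial_t+\Delta-W(t).
\]
Put $\rho_j=|V_j|^{1/2}+\la x\ra^{-2}\in L^d$. By Lemma~\ref{eig}(a), $W_j=\rho_jM_j\rho_j$ with $M_j$ bounded on $L^2$. Let
\[
\rho_{j,g}(x)=e^\beta\rho_j(e^\beta(x-\gamma)),\qquad\rho(t)=\sum_j\rho_{j,g_j(t)}.
\]
Then $W_j^g=\rho_{j,g}S_gM_jS_g^{-1}\rho_{j,g}$. Since $0<\rho_{j,g_j(t)}\le\rho(t)$, we obtain
\begin{equation}\label{factor}
W(t)=\rho(t)M(t)\rho(t),\qquad\sup_t\big(\|M(t)\|_{L^2\to L^2}+\|\rho(t)\|_d\big)<\infty.
\end{equation}
By \eqref{KT} and H\"older's inequality, any two weights satisfy
\begin{equation}\label{BS}
\|\rho'G\rho''\|_{L^2_{t,x}\to L^2_{t,x}}\les\|\rho'\|_{L^\infty_tL^d_x}\|\rho''\|_{L^\infty_tL^d_x}.
\end{equation}

We first show that distant times, and distant centers, interact weakly. Fix a real $\chi\in C_c^\infty(0,2)$ with $\sum_{n\in\mathbb Z}\chi(t-n)^2=1$. For $L\ge1$, let $\chi_n(t)=\chi(2t/L-n)$.

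\begin{lemma}\label{weak}
\textup{(a)} As $L\to\infty$, uniformly in $I$ and $k\in L^2(I\times\R^d)$,
\[
\Big(\sum_n\|\rho[\chi_n,G]\rho k\|_{L^2_{t,x}}^2\Big)^{1/2}\le o(1)\|k\|_{L^2_{t,x}}.
\]
\textup{(b)} Fix $L$ and $I=[0,L]$. Consider a sequence of pairs $\ell,\ell'$ of uniform motions, with bounded scales and with positions $y,y'$. If $|y-y'|\to\infty$ in measure on $I$, then $\|\rho_{j,\ell}G\rho_{l,\ell'}\|_{L^2_{t,x}\to L^2_{t,x}}\to0$.
\end{lemma}

\begin{proof}
By \eqref{BS} and $\sum\chi_n^2=1$, both quantities depend continuously on the $\rho_j\in L^d$, uniformly in all other parameters. So we may assume that the $\rho_j$ are bounded and compactly supported.

(a) The dispersive estimate gives $\|\rho(t)e^{i(t-s)\Delta}\rho(s)\|_{L^2\to L^2}\les\la t-s\ra^{-d/2}$. Also $\|\chi_n(t)-\chi_n(s)\|_{\ell^2_n}\les\min(1,|t-s|/L)$. By the inequalities of Minkowski and Young, the norm in question is at most a constant times
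\[
\int_0^\infty\la\tau\ra^{-d/2}\min(1,\tau/L)\,d\tau\les L^{-1/2}.
\]

(b) After a Galilean transformation, $y'=0$. Let $\theta$ be the indicator of a large ball. It suffices to show that $\theta(x-y(t))G\theta\to0$ in norm. The operator $(G\theta)^*G\theta$ has the kernel
\[
(L-\max(s,s'))\,\theta e^{i(s-s')\Delta}\theta.
\]
The part with $|s-s'|<\eps$ has norm $O(L\eps)$, and the rest is Hilbert--Schmidt. Hence $G\theta$ is compact on $L^2(I\times\R^d)$. Since $|y|\to\infty$ in measure, multiplication by $\theta(x-y(t))$ tends strongly to zero. Its product with a fixed compact operator therefore tends to zero in norm.
\end{proof}

\begin{lemma}[The damped equation]\label{damped}
Assume \textup{(H1)}, \textup{(H3)} and $g_j\in\Gamma_0$ for all $j$. There is $T_1$ such that, uniformly in $I=[t_0,t_1]\subset[T_1,\infty)$, solutions of $\mc Dw=F$ satisfy
\begin{equation}\label{dampest}
\|w\|_{X(I)}\les\|w(t_0)\|_2+\|F\|_{X'(I)}.
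\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We prove \eqref{dampest} when $|I|\le L$ and $t_0\ge T(L)$, with a constant independent of $L$.

Fix $L$, and let $o(1)$ refer to $t_0\to\infty$. Let $\ell_j$ be the uniform motion that agrees with the guiding path $\bar g_j$ at time $t_0$. On $[t_0,t_0+L]$,
\[
|\bar g_j-\ell_j|\les_L\|\ddot y_j\|_{L^2(t_0,\infty)}+\|\dot b_j\|_{L^2(t_0,\infty)}=o(1).
\]
Since $\min(1,|g_j-\bar g_j|)\in L^2$, it follows that $g_j-\ell_j\to0$ in measure on this interval. Put $\tilde W_j=W_j^{\ell_j}$ and $\tilde F=(i\partial_t+\Delta-\sum_j\tilde W_j)w$. By Lemma~\ref{pert}(b),
\[
\|\tilde F\|_{X'(I)}\le\|F\|_{X'(I)}+o(1)\|w\|_{X(I)}.
\]
By (H3), the set $\{t:|\gamma_j-\gamma_l|\le R\}$ has finite measure for each $R$ and $j\ne l$. So Lemma~\ref{weak}(b) applies to $\ell_j$ and $\ell_l$, after a translation in time, and gives
\[
\|\tilde W_jG\tilde W_lw\|_{X'(I)}\le o(1)\|w\|_{X(I)}\qquad(j\ne l).
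\]

Write $w=z+\sum_jw_j$, where $z=e^{i(t-t_0)\Delta}w(t_0)+G\tilde F$ and $w_j=G\tilde W_jw$. Then
\[
(i\partial_t+\Delta-\tilde W_j)w_j=\tilde W_jz+\sum_{l\ne j}\tilde W_jG\tilde W_lw,\qquad w_j(t_0)=0.
\]
Lemma~\ref{stat} and \eqref{KT} yield
\[
\|w\|_{X(I)}\le C\big(\|w(t_0)\|_2+\|F\|_{X'(I)}\big)+o(1)\|w\|_{X(I)},
\]
with $C$ independent of $L$. The last term is absorbed for large $t_0$.

\emph{Step 2.} Let $I\subset[T(L),\infty)$ have any length. Now set
\[
z=e^{i(t-t_0)\Delta}w(t_0)+GF,\qquad u_n=G\chi_nWw,\qquad k_n=[\chi_n,G]Ww.
\]
Since $w=z+GWw$, we have
\[
\chi_nw=\chi_nz+k_n+u_n,\qquad\mc Du_n=W(\chi_nw-u_n)=W(\chi_nz+k_n).
\]
The interval $I_n=I\cap[nL/2,nL/2+L]$ contains the support of $\chi_nw$, and $u_n$ vanishes at its left endpoint. Step 1 and \eqref{factor} give $\|u_n\|_{X(I_n)}\les\|\rho(\chi_nz+k_n)\|_{L^2_{t,x}}$. Therefore
\[
\|\chi_n\rho w\|_{L^2_{t,x}}\les\|\chi_n\rho z\|_{L^2_{t,x}}+\|\rho k_n\|_{L^2_{t,x}},
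\]
with a constant independent of $L$ and $n$. Sum the squares and apply Lemma~\ref{weak}(a) with $k=M\rho w$. For $L$ large enough, this gives
\[
\|\rho w\|_{L^2_{t,x}}\le C\|z\|_{X(I)}+\tfrac12\|\rho w\|_{L^2_{t,x}}.
\]
Fix such an $L$ and put $T_1=T(L)$. Then $\|Ww\|_{X'(I)}\les\|z\|_{X(I)}$, and \eqref{dampest} follows from \eqref{KT}.
\end{proof}

The next lemma is where square integrability in time is used.

\begin{lemma}[Approximate bound states]\label{quasi}
Assume \textup{(H1)--(H3)}. On some half-line $[T_0,\infty)$ there are functions $\Psi_n\in C_tL^2_x\cap L^\infty_tY$ and measurable unimodular scalars $\omega_n(t)$, $1\le n\le N$, such that the $\Psi_n(t)$ are orthonormal and
\begin{equation}\label{quasiest}
\mc E_n:=(i\partial_t-H(t))\Psi_n\in X',\qquad\Psi_n-\omega_n\psi_n\in L^2_tY.
\end{equation}
If $g_j-\bar g_j\to0$ for all $j$, then also $\|\Psi_n-\omega_n\psi_n\|_2\to0$.
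\end{lemma}

\begin{proof}
In the first two steps we fix one bound state $\phi$, of energy $E$, of one potential $V$, and drop the indices.

\emph{Step 1: the profile.} Let $g=\bar g+r$ outside a set $A$ of finite measure. We may assume that $r$ is bounded. Indeed, compose $r$, or its $H^{1/2}$ part, with the Lipschitz retraction onto the unit ball. This preserves $L^2$ and $H^{1/2}$, and it changes $r$ only on a set of finite measure.

Extend $b$ as a constant to $t<0$. Define $h$ by $\bar g+r=\bar g\cdot h$, that is, $h=\diag(e^b,e^{-b},1)r$. Then $h\in L^2\cap L^\infty$. We construct $\Phi\in C_tL^2_x$, with $\Phi(t)\to\phi$ in $L^2$ as $t\to\infty$, such that
\begin{equation}\label{Phi}
\sup_t\big(\|\Phi\|_{1,q'}+\|\Phi\|_{1,2}\big)<\infty,\quad\Phi-S_h\phi\in L^2_tW^{2,q'},\quad\partial_t\Phi\in X'.
\end{equation}
If \eqref{reg} holds, take $\Phi=\phi$, and use \eqref{lip} and Lemma~\ref{eig}(c).

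Otherwise $g\in\Gamma_{1/2}$. Since $b\in L^\infty$ and $\dot b\in L^2$, multiplication by $e^{\pm b}$ preserves $L^2$, $H^1$ and $BV\cap L^2$. By interpolation it preserves $H^{1/2}$. So $h=h'+h''$ with $h'\in H^{1/2}\cap L^\infty$ and $h''\in BV\cap L^2$. Set
\[
h_k'=\eta_{4^{-k}}*h',\quad h_k''=\eta_{16^{-k}}*h'',\quad h_k=h_k'+h_k'',\quad
\Phi(t)=\sum_{k\ge0}S_{h_k(t)}\phi^k.
\]
The $h_k$ are uniformly bounded. Each is continuous and tends to zero at infinity. Hence \eqref{lip} and Lemma~\ref{eig}(b) give the first bound in \eqref{Phi}. By dominated convergence, they also give the continuity and the limit of $\Phi$.

By Plancherel's theorem and the bound $\sum_k4^k\min(1,4^{-k}|\tau|)^2\les|\tau|$,
\[
\sum_k\big(4^k\|h'-h_k'\|_2^2+4^{-k}\|\dot h_k'\|_2^2\big)\les\|h'\|_{H^{1/2}}^2.
\]
For the other part, $\|\dot h_k''\|_1\les1$ and $\|h''-h_k''\|_1\les16^{-k}$, so $\|h''-h_k''\|_2\les4^{-k}$. Now \eqref{lip}, Lemma~\ref{eig}(b) and the Cauchy--Schwarz inequality give
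\begin{align*}
\|\Phi-S_h\phi\|_{L^2_tW^{2,q'}}&\les\sum_k2^kc_k\|h-h_k\|_2<\infty,\\
\|\partial_t\Phi\|_{X'}&\les\sum_k2^{-k}c_k\|\dot h_k'\|_2+\sum_k\|\phi^k\|_{1,2}\|\dot h_k''\|_1<\infty.
\end{align*}
This proves \eqref{Phi}.

\emph{Step 2: one center.} Let $\mc R$ be the frame of $\bar g$, let $\vartheta=E\int_0^te^{2b}$, and put $\Psi=e^{-i\vartheta}\mc R\Phi$. Then $\Psi\in C_tL^2_x\cap L^\infty_tY$. By \eqref{frame}, $(i\partial_t+\Delta-V^{\bar g\cdot h})\Psi$ equals
\[
e^{-i\vartheta}\mc R\Big[i\partial_t\Phi-\tfrac12e^{-b}(\ddot y\cdot x)\Phi+i\dot b\Lambda\Phi-e^{2b}(-\Delta+V^h-E)\Phi\Big].
\]
The first three terms in the bracket are in $X'$, by \eqref{Phi} and because $\ddot y,\dot b\in L^2$. The operators $-\Delta+V^h-E$ are uniformly bounded from $W^{2,q'}$ to $L^{q'}$. So in the last term we may replace $\Phi$ by $S_h\phi$, at a cost in $L^2_tL^{q'}_x$. By \eqref{conj},
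\[
(-\Delta+V^h-E)S_h\phi=S_h\big((e^{2\beta_h}-1)E-2ie^{\beta_h}v_h\cdot\nabla+|v_h|^2\big)\phi.
\]
The $L^{q'}$ norm of this is $O(|h|)$, which is in $L^2_t$. Finally, $(V^g-V^{\bar g\cdot h})\Psi$ is bounded in $L^{q'}$ and vanishes for $t\notin A$. Thus $(i\partial_t+\Delta-V^g)\Psi\in X'$.

Let $\psi=S_g\phi$. For $t\notin A$, $\mc RS_h\phi$ is a unimodular multiple of $\psi$. Hence $\inf_{|\omega'|=1}\|\Psi-\omega'\psi\|_Y\in L^2_t$, by \eqref{Phi} and because $|A|<\infty$. Let $\omega$ be the phase of $\la\Psi,\psi\ra$, or $1$ if this product vanishes. This choice minimizes $\|\Psi-\omega\psi\|_2$, so $|\omega-\omega'|\le2\|\Psi-\omega'\psi\|_2$ for every unimodular $\omega'$. Therefore $\Psi-\omega\psi\in L^2_tY$. If $g-\bar g\to0$, minimality and $\Phi\to\phi$ give $\|\Psi-\omega\psi\|_2\to0$.

\emph{Step 3: several centers.} Let $j=j(n)\ne l$ and $R=|\gamma_j(t)-\gamma_l(t)|$. We claim that, for some $\eps>0$,
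\begin{equation}\label{tails}
\|V_l^{g_l}\psi_n\|_{q'}+\sum_{j(m)=l}|\la\psi_n,\psi_m\ra|\les\mu(\eps R).
\end{equation}
We may assume that $R$ is large. By Lemma~\ref{eig}(a), the inner products are exponentially small in $R$, and so is the contribution of $|x-\gamma_j|\ge R/2$ to the first term. Cover the region $|x-\gamma_j|<R/2$ by unit cubes $Q$. On each of them $\|V_l^{g_l}\|_{L^{d/2}(Q)}\les\mu(\eps R)$, while $\sum_Q\|\psi_n\|_{L^q(Q)}\les1$. This proves \eqref{tails}.

By (H3) and Step 2, $V_l^{g_l}\Psi_n\in L^2_tL^{q'}_x$. So \eqref{quasiest} holds, and it remains to make the $\Psi_n$ orthonormal. By \eqref{tails}, the Gram matrix $\mc G=(\la\Psi_n,\Psi_m\ra)$ satisfies $\mc G-1\in L^2_t$. By \eqref{pair}, $\dot{\mc G}\in L^1_t+L^2_t$. Thus $\mc G$ is uniformly continuous, and so $\mc G(t)\to1$.

For large $t$, replace $\Psi_n$ by $\sum_m(\mc G^{-1/2})_{nm}\Psi_m$. The matrix $\mc G^{-1/2}-1$ is in $L^2_t$, tends to zero, and has its derivative in $L^1_t+L^2_t$. Since
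\begin{equation}\label{scalar}
\|a(t)\Psi_m\|_{X'}\les\|a\|_{L^1+L^2}
\end{equation}
for scalar functions $a$, all the stated properties are preserved.
\end{proof}

The last lemma is needed only for the converse. It says that no change of parameters leaves the space of bound states fixed, even to first order. Let $\|\cdot\|_*$ be the norm of $W^{-2,q}$, the dual of $W^{2,q'}$. This space contains $L^2$ and $L^q$. The projection $P$ is bounded on it, by Lemma~\ref{eig}(a).

\begin{lemma}\label{nondeg}
Let $V\in L^{d/2}$ be real, and let $P\ne0$ be the projection on the negative spectrum of $-\Delta+V$. Then $\|PS_hP\|_{L^2\to L^2}\to0$ as $|h|\to\infty$. Moreover, for every $R$,
\[
\nu(h):=\sup_{\varphi\in\Ran P,\ \|\varphi\|_2=1}\|(1-P)S_h\varphi\|_*\gtrsim_R|h|\qquad(|h|\le R).
\]
\end{lemma}

\begin{proof}
Write $h=(\gamma,v,\beta)$. For $f,\tilde f\in C_c^\infty$ we have $|\la S_hf,\tilde f\ra|\les e^{-d|\beta|/2}$. For bounded $\beta$, this product vanishes when $\gamma$ is large and is $O(|v|^{-1})$ by integration by parts. The first claim follows by density.

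The function $\nu$ is continuous. If $\nu(h)=0$, then $S_h$ preserves $\Ran P$, so $\|PS_h^nP\|=1$ for all $n$. But $S_h^n$ is a unimodular multiple of $S_{h_n}$, where $h_n$ has scale $n\beta$, and $h_n=nh$ if $\beta=0$. The first claim forces $h=0$.

It remains to consider small $h$. By \eqref{der}, $S_h\varphi=\varphi+\Lambda_h\varphi+o(|h|)$ in $L^2$, where $\Lambda_h=-\gamma\cdot\nabla+iv\cdot x+\beta\Lambda$. So it suffices to show that the linear map $h\mapsto(1-P)\Lambda_hP$ is injective. If $(1-P)\Lambda_hP=0$, then $\Lambda_h$ has an eigenvector $\varphi\ne0$ in $\Ran P$. The eigenvalue is imaginary, because $\Lambda_h$ is skew-symmetric. Hence
\[
\operatorname{div}\big((\beta x-\gamma)|\varphi|^2\big)=2\operatorname{Re}(\bar\varphi\Lambda_h\varphi)=0.
\]
Multiply by $\beta|x|^2/2-\gamma\cdot x$ and integrate by parts, as Lemma~\ref{eig}(a) allows. We get $\int|\beta x-\gamma|^2|\varphi|^2=0$, so $\beta=0$ and $\gamma=0$. Then $\varphi$ is an eigenvector of multiplication by $v\cdot x$, so $v=0$.
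\end{proof}

We now prove the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T\ge\max(T_0,T_1)$ and
\[
\eps(T)=\sum_n\Big(\|\mc E_n\|_{X'([T,\infty))}+\|\Psi_n-\omega_n\psi_n\|_{L^2([T,\infty);Y)}\Big).
\]
Then $\eps(T)\to0$. Fix $T'>T$, and let $I=[T,T']$ and $Q=\sup_{t\le T'}\|Z(t)\|_2$. For $t\ge T_0$ write
\[
Z=w+\sum_na_n\Psi_n,\qquad a_n=\la Z,\Psi_n\ra.
\]
Then $w\perp\Psi_n$ and $\|w\|_2^2+|a|^2=\|Z\|_2^2$. By \eqref{pair},
\begin{equation}\label{mod}
i\dot a_n=\la F,\Psi_n\ra-\la w,\mc E_n\ra-\sum_mK_{nm}a_m,\qquad K_{nm}=\la\Psi_m,\mc E_n\ra.
\end{equation}
Since $\Psi_n\in L^\infty_tY$, it follows that
\[
\|\dot a\|_{L^1(I)+L^2(I)}\les\|F\|_{X'}+\eps(T)\big(\|w\|_{X(I)}+Q\big).
\]
The equation for $w$ is
\[
\mc Dw=F-\sum_n\big(i\dot a_n\Psi_n+a_n\mc E_n\big)+i\sum_ne^{2\beta_{j(n)}}\la w,\psi_n\ra\psi_n.
\]
By orthogonality, $|\la w,\psi_n\ra|\le Q\|\Psi_n-\omega_n\psi_n\|_2$. Using \eqref{scalar}, we get
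\begin{equation}\label{Dw}
\|\mc Dw\|_{X'(I)}\les\|F\|_{X'}+\eps(T)\big(\|w\|_{X(I)}+Q\big).
\end{equation}
Fix $T$ so large that Lemma~\ref{damped} allows us to absorb $\|w\|_{X(I)}$. Then
\begin{equation}\label{w}
\|w\|_{X(I)}\les Q+\|F\|_{X'}.
\end{equation}

Next,
\[
P_c(t)Z-w=\sum_n\big(\la Z,\Psi_n\ra\Psi_n-\la Z,\omega_n\psi_n\ra\omega_n\psi_n\big),
\]
which has norm $O(Q)$ in $X(I)$ by \eqref{quasiest}. Together with \eqref{local}, this gives
\[
\|P_c(t)Z\|_{X([0,T'])}\les Q+\|F\|_{X'}.
\]
To bound $Q$, use \eqref{pair} with $\tilde Z=Z$ and $Z=P_c(t)Z+\sum_n\zeta_n\psi_n$:
\[
Q^2\les\|Z(0)\|_2^2+\|F\|_{X'}\big(Q+\|F\|_{X'}\big)+Q\sum_n\|\la F,\psi_n\ra\|_{L^1}.
\]
So $Q$ is bounded by the right side of \eqref{str}. Letting $T'\to\infty$ proves the first two bounds in \eqref{str}.

The matrix $K$ is locally integrable. It is Hermitian, by \eqref{pair} applied to the constants $\la\Psi_m,\Psi_n\ra$. Hence the solution of $i\dot B_0=-KB_0$, $B_0(T_0)=1$, is unitary, and \eqref{mod} becomes
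\begin{equation}\label{gauge}
i\partial_t(B_0^{-1}a)=B_0^{-1}\big(\la F,\Psi_n\ra-\la w,\mc E_n\ra\big)_{n=1}^N.
\end{equation}
On $[T,\infty)$ we have $\|\la w,\mc E_n\ra\|_{L^1}\les\|w\|_X$. Since $\Psi_n-\omega_n\psi_n\in X$, also
\[
\|\la F,\Psi_n\ra\|_{L^1}\les\|\la F,\psi_n\ra\|_{L^1}+\|F\|_{X'}.
\]
So the $BV$ norm of $B_0^{-1}a$ on $[T,\infty)$ is bounded by the right side of \eqref{str}.

Take $B=\diag(\omega_n)B_0$ for $t\ge T$, and $B=1$ for $t<T$. We have $\|\zeta\|_{L^2(0,T)}\les Q$ and $\|\zeta_n-\omega_na_n\|_{L^2(T,\infty)}\les Q$. The last bound in \eqref{str} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ac}]
Keep the notation above, with $Z=U(t)f$. By \eqref{Dw} and \eqref{w},
\[
(i\partial_t+\Delta)w=\mc Dw+W(t)w\in X'([T,\infty)).
\]
By \eqref{KT}, $e^{-it\Delta}w(t)$ converges in $L^2$ to some $f_+$. By \eqref{gauge}, $B_0^{-1}a$ converges to some $c_+$. Since $\|f\|_2^2=\|w\|_2^2+|a|^2$, the map $\Omega f=(f_+,c_+)$ is a linear isometry, and
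\[
U(t)f=e^{it\Delta}f_++\sum_n(B_0c_+)_n\Psi_n+o(1)\quad\text{in }L^2.
\]
The function $\sum_n\|\Psi_n-\omega_n\psi_n\|_2$ is in $L^2_t$, so it tends to zero outside a set $A$ of finite measure. If $g_j-\bar g_j\to0$, it tends to zero without exception, by Lemma~\ref{quasi}. This proves the asymptotic formula.

It remains to show that $\Omega$ has dense range. Fix $(u,c)\in L^2\oplus\C^N$ and let $z=e^{it\Delta}u$. For large $s$, let $Z$ be the homogeneous solution with
\[
Z(s)=z(s)+\sum_n(B_0(s)c)_n\Psi_n(s).
\]
All limits below are as $s\to\infty$. We have $\la z(s),\Psi_n(s)\ra\to0$, since $\Psi_n$ is bounded in $L^{q'}\cap L^2$ and $\|z(s)\|_q\to0$ for Schwartz $u$. Thus $\|w(s)-z(s)\|_2\to0$ and $B_0(s)^{-1}a(s)\to c$.

By \eqref{Dw} and \eqref{w}, with $s$ in place of $T$,
\[
\|\mc D(w-z)\|_{X'([s,\infty))}\les\eps(s)(\|u\|_2+|c|)+\|z\|_{L^2([s,\infty);L^q)}\to0.
\]
Lemma~\ref{damped} gives $\sup_{t\ge s}\|w-z\|_2\to0$. By \eqref{gauge}, the variation of $B_0^{-1}a$ on $[s,\infty)$ is $O(\eps(s))$. Therefore $\Omega Z(0)\to(u,c)$.
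\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
If (i) holds, then (ii) follows from Theorem~\ref{main} and Corollary~\ref{ac}, with $\mc B=\Omega^{-1}(\{0\}\oplus\C^N)$ and with a bounded interval added to $A$.

Now assume (ii), for a real $V\in L^{d/2}$, and let $H=-\Delta+V$. Let $f_1,\dots,f_N$ be an orthonormal basis of $\mc B$, and put
\[
\xi(t)=1_A(t)+\sum_n\|P_c(t)U(t)f_n\|_q\in[0,\infty].
\]
Then $\xi\in L^2(0,\infty)$. For $s\ge0$, let
\[
\ell_s(t)=\big(\gamma(s)+2(t-s)v(s),\ v(s),\ \beta(s)\big)
\]
be the uniform motion through $g(s)$. We first show that, for some $\tau\in(0,1]$ and all $s\le t\le s+\tau$,
\begin{equation}\label{flat}
\min\big(1,|g(t)-\ell_s(t)|\big)\les\xi(s)+\xi(t)+\|\xi\|_{L^2(s,s+\tau)}.
\end{equation}

\emph{Step 1: the equation in the frame of $\ell_s$.} Fix $s$, and let $\mc R$ be the frame of $\ell_s$. Define $h(t)$ by $g=\ell_s\cdot h$. Then $h(s)=0$ and $|h|\sim|g-\ell_s|$. For a unit vector $f\in\mc B$, let $u=\mc R^{-1}U(t)f$. Splitting $U(t)f$ by $P_p(t)$ and $P_c(t)$ gives
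\[
u(t)=S_{h(t)}\varphi(t)+u_c(t),\qquad\varphi(t)\in\Ran P,\quad\|\varphi(t)\|_2\le1,\quad\|u_c(t)\|_q\les\xi(t).
\]
Moreover $Pu_c(s)=0$. For $t\notin A$, \eqref{survive} and $\dim\mc B=N$ show that $f\mapsto\varphi(t)$ is a bijection from $\mc B$ to $\Ran P$. Its inverse has norm at most $1/c$.

The operators $-\Delta+V^h:L^q\to W^{-2,q}$ are uniformly bounded. By \eqref{frame}, we have in $W^{-2,q}$
\begin{equation}\label{int}
u(t)-u(s)=-ie^{2\beta(s)}\int_s^t(-\Delta+V^{h(t')})u(t')\,dt'.
\end{equation}

\emph{Step 2: a rough bound on $h$.} Since $\|u\|_q\les1+\xi$, \eqref{int} gives $\|u(t)-u(s)\|_*\les\tau^{1/2}$. Pair this with $\varphi(s)$. If $s\notin A$, we find
\[
|\la S_{h(t)}\varphi(t),\varphi(s)\ra|\ge c^2-C\tau^{1/2}-C\xi(t).
\]
Fix $\tau$ and $\eps_0<1$ so that $C\tau^{1/2}+C\eps_0\le c^2/2$. By the first part of Lemma~\ref{nondeg}, there is $R$, independent of $s$ and $t$, such that
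\begin{equation}\label{rough}
\xi(s)+\xi(t)\le\eps_0\quad\Longrightarrow\quad s,t\notin A\ \text{ and }\ |h(t)|\le R.
\end{equation}

\emph{Step 3: proof of \eqref{flat}.} Let $\delta=\min(1,|h|)$. For $\varphi$ in the unit ball of $\Ran P$,
\[
\|(1-P)(-\Delta+V^h)S_h\varphi\|_*\les\delta.
\]
For $|h|\ge1$ this holds because $\|S_h\varphi\|_q\les1$. For $|h|\le1$, \eqref{conj} and \eqref{lip} give $(-\Delta+V^h)S_h\varphi=H\varphi+O(|h|)$ in $L^2$, and $(1-P)H\varphi=0$.

Apply $1-P$ to \eqref{int}. Since $(1-P)u(s)=u_c(s)$, we obtain
\[
\|(1-P)S_{h(t)}\varphi(t)\|_*\les\xi(s)+\xi(t)+\int_s^t(\delta+\xi).
\]
Suppose that $\xi(s)+\xi(t)\le\eps_0$. Then the supremum of the left side over $f$ is at least $c\,\nu(h(t))$. By \eqref{rough} and Lemma~\ref{nondeg},
\[
\delta(t)\les\xi(s)+\xi(t)+\int_s^t(\delta+\xi).
\]
This is also true when $\xi(s)+\xi(t)>\eps_0$, because $\delta\le1$. Gronwall's inequality now gives \eqref{flat}.

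\emph{Step 4: the guiding path.} For $n\ge0$, choose $s_n\in[2n\tau/3,(2n+1)\tau/3]$ such that $\xi(s_n)^2$ is at most the mean of $\xi^2$ on this interval. Then $\tau/3\le s_{n+1}-s_n\le\tau$, and
\[
\alpha_n=\xi(s_n)+\xi(s_{n+1})+\|\xi\|_{L^2(s_n,s_n+\tau)}
\]
is square summable. Let $\lambda_n=|g(s_{n+1})-\ell_{s_n}(s_{n+1})|$. By \eqref{flat}, $\min(1,\lambda_n)\les\alpha_n$. So only finitely many $\lambda_n$ exceed $1$, and $(\lambda_n)\in\ell^2$.

Let $y$ be the $C^1$ piecewise cubic function with $y(s_n)=\gamma(s_n)$ and $\dot y(s_n)=2v(s_n)$. Let $b$ be the piecewise linear function with $b(s_n)=\beta(s_n)$. Put $\bar g=(y,\dot y/2,b)$ for $t\ge s_0$, and $\bar g=\ell_{s_0}$ for $t\le s_0$. On $[s_n,s_{n+1}]$,
\[
|\ddot y|+|\dot b|+|\bar g-\ell_{s_n}|\les\lambda_n.
\]
So $\bar g$ is a guiding path. On the same interval, \eqref{flat} gives
\[
\min\big(1,|g(t)-\bar g(t)|\big)\les\xi(t)+\alpha_n+\lambda_n.
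\]
Thus $\min(1,|g-\bar g|)\in L^2$, which means that $g\in\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{noise}]
If $\sigma\in L^2$, then
\[
\mathbb E\int_0^\infty\!\!\int_0^1|\gamma(t+s)-\gamma(t)|^2\,ds\,dt\le d\,\|\sigma\|_2^2.
\]
Let $y(t)=\int k(s)\gamma(t+s)\,ds$, where $k\in C_c^\infty(0,1)$ has integral one. Each of $y-\gamma$, $\dot y$ and $\ddot y$ is an integral of $\gamma(t+s)-\gamma(t)$ against a bounded function of $s\in(0,1)$. So all three are almost surely in $L^2$, and $(\gamma,0,0)\in\Gamma_0$.

Suppose that $\sigma\notin L^2$. The second difference in \eqref{second} is a centered Gaussian vector, with variance $\int_t^{t+2}\sigma^2\les1$ in each coordinate. Let $\Theta_n\in[0,1]$ be the contribution of $[n,n+1]$ to the integral \eqref{second}. Then $\mathbb E\Theta_n\gtrsim\int_{n+1}^{n+2}\sigma^2$, so $\sum\mathbb E\Theta_n$ diverges along some residue class modulo $3$. Along that class the $\Theta_n$ are independent. Hence $\sum\Theta_n=\infty$ almost surely. Thus \eqref{second} fails, and Theorem~\ref{iff} applies.
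\end{proof}

\end{document}
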